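\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Tl}{\mathbf T_{\mathrm{loc}}}
\newcommand{\BB}{\mathbf B}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\NN}{\mathfrak N}
\newcommand{\Sc}{\mathfrak S}

\title[The product $Tb$ Theorem]{The $Tb$ Theorem on Product Spaces and Twisted Martingales in Two Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known $Tb$ theorems for singular integrals on a product space require the accretive functions to be tensor products. We remove this restriction. The norms of a bi-parameter Calder\'on--Zygmund operator and of its partial adjoint are controlled by BMO and weak boundedness conditions on four arbitrary, unrelated, pseudo-accretive functions. The conditions are also necessary. The proof uses a second order expansion of twisted martingales in two parameters, and an inequality that controls mixed paraproducts by their action on tensor products.
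\end{abstract}

\maketitle

\section{Introduction}

Write the points of $\R^{n_1}\times\R^{n_2}$ as $x=(x_1,x_2)$, and consider an operator
\[
\langle Tf,g\rangle=\iint K(x,y)f(y)g(x)\,dy\,dx .
\]
Freezing $x_1,y_1$ leaves the kernel of an operator $K_1(x_1,y_1)$ on $\R^{n_2}$, and $K_2(x_2,y_2)$ is defined in the same way. Fix $0<\alpha\le1$. For an operator in one parameter, let $\|\cdot\|_{CZ}$ be its norm on $L^2$ plus the best constant in the standard size and $\alpha$-H\"older estimates for its kernel. Following Journ\'e \cite{J}, we call $T$ a \emph{bi-parameter Calder\'on--Zygmund operator} if, for $i=1,2$ and $2|u-u'|\le|u-v|$,
\begin{equation}\label{e.cz}
\begin{gathered}
\|K_i(u,v)\|_{CZ}\le|u-v|^{-n_i},\\
\|K_i(u,v)-K_i(u',v)\|_{CZ}+\|K_i(v,u)-K_i(v,u')\|_{CZ}\le\frac{|u-u'|^\alpha}{|u-v|^{n_i+\alpha}} .
\end{gathered}
\end{equation}

In each factor fix a dyadic grid in which every bounded set lies in some cube. The letters $I$ and $J$ denote cubes of the first and second grid, and a \emph{rectangle} is a product $R=I\times J$. We call $T$ \emph{perfect} if $K$ does not depend on $(x_1,y_1)\in I\times I'$ whenever $I,I'$ are disjoint, if
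\begin{equation}\label{e.size}
|\langle T(\one_I\otimes f),\one_{I'}\otimes g\rangle|\le|I|\,\|f\|_2\|g\|_2
\end{equation}
whenever $I,I'$ are distinct children of one cube, and if the same two conditions hold in the second variable.

As is customary, our result is an a priori estimate. We assume that $K$ has compact support, and that it is continuous in the case of \eqref{e.cz} and bounded in the perfect case. No constant depends on these assumptions.

There are four operators to consider: $T_1=T$, its transpose $T_2=T^*$, the partial adjoint $T_3$, whose kernel is $K((y_1,x_2),(x_1,y_2))$, and $T_4=T_3^*$. Both classes above are invariant under these operations. Set
\[
\mathbf T:=\max_j\|T_j\|_{L^2\to L^2}.
\]
Journ\'e's $T1$ Theorem characterizes $\mathbf T$ by weak boundedness and the four conditions $T_j1\in\BMO$. Here $\BMO$ is the product space of Chang and Fefferman \cite{CF}. We use only its dyadic norm, which is dominated by the usual one \cite{PW}:
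\[
\|f\|_{\BMO}^2:=\sup_\Omega\frac1{|\Omega|}\sum_{R\subset\Omega}\|\Delta_Rf\|_2^2 .
\]
The set $\Omega$ is always a finite union of rectangles, and $\Delta_R$ is the double martingale difference on $R$.

\begin{definition}
A function $b$ on $\R^{n_1}\times\R^{n_2}$ is \emph{pseudo-accretive with constant $\mathbf A$} if $\|b\|_\infty\le\mathbf A$ and $\bigl|\int_Rb\bigr|\ge\mathbf A^{-1}|R|$ for all rectangles $R$.
\end{definition}

For example, this holds if $|b|\le\mathbf A$ and $\operatorname{Re}b\ge\mathbf A^{-1}$. In the Theorem below, the functions $b_j$ have no product structure and no relation to each other.

\begin{theorem}\label{t.main}
Let $T$ be a bi-parameter Calder\'on--Zygmund operator or a perfect operator, and let $b_1,\dots,b_4$ be pseudo-accretive with constant $\mathbf A$. Suppose that for $j=1,\dots,4$,
\begin{gather}
\|T_jb_j\|_{\BMO}\le\Tl,\label{e.H1}\\
|\langle T_j(b_j\one_R),g\rangle|\le\Tl\,|R|^{1/2}\|g\|_2,\label{e.H2}
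\end{gather}
the latter for all rectangles $R=I\times J$ and all $g$ supported on $R$ of the form $g_1\otimes\one_J$ or $\one_I\otimes g_2$. Then $\mathbf T\lesssim1+\Tl$, with a constant that depends only on $n_1,n_2,\alpha$ and $\mathbf A$.
\end{theorem}

Condition \eqref{e.H2} combines the weak boundedness property and the diagonal BMO conditions of the product theory. Both hypotheses are necessary, with $\Tl\lesssim1+\mathbf T$, because a bounded operator of either class maps $L^\infty$ to $\BMO$ (see \cite{J} for the class \eqref{e.cz}). If $K$ is antisymmetric in each variable separately, then $T_j=\pm T$, and it is enough to test $T$ on a single function $b$.

In one parameter, the $Tb$ Theorem is due to McIntosh and Meyer \cite{MM} and David, Journ\'e and Semmes \cite{DJS}, and its local form to Christ \cite{C}. The perfect model was developed in \cite{AHMTT}. Auscher and Routin \cite{AR} and Lacey and V\"ah\"akangas \cite{LV} treat that model directly with twisted martingale differences; see \cite{AY,HN,MMT} for standard kernels.

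In two parameters, the $T1$ Theorem has been revisited in \cite{PV,M}, and extended to products of non-doubling measures in \cite{HM}. The closest results to ours are the $Tb$ theorems of Ou \cite{O} and of Han, Lee and Lin \cite{HLL}. There $b_1=p_1\otimes p_2$ and $b_2=q_1\otimes q_2$, and the partial adjoints are tested on $q_1\otimes p_2$ and $p_1\otimes q_2$. To our knowledge, no $Tb$ Theorem was known without this structure, even for perfect operators. We do not treat three or more parameters.

There are two obstacles. First, the conditional expectations twisted by $b$ in the two variables do not commute for general $b$, so the twisted Haar basis of the tensor case is lost. In \S\ref{s.formula} we use instead the ratios $\langle f\rangle_R/\langle b\rangle_R$ and a Taylor expansion. This is a discrete relative of the two parameter It\^o formula \cite{WZ}, and it extends the expansion of a twisted difference in \cite{LV}. It reduces $T$ to two mixed paraproducts.

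Second, the symbols of these paraproducts are not $T_3b_3$ and $T_4b_4$, and the hypotheses on the partial adjoints control them only on tensor products. In \S\ref{s.mixed} we show that this control suffices to bound the paraproducts by a small multiple of the a priori norm, which is then absorbed, as in \cite{HN}. The telescoping and the sum over four corners used there are close in spirit to the work of Kova\v c \cite{K}. The passage from perfect to standard kernels in \S\ref{s.standard} follows the method of \cite{BCR,F,AY}.

\smallskip
Notation: A cube has \emph{level} $s$ if its side length is $2^{-s}$, and $I\times J$ has level $(s,t)$ if $I$ and $J$ have levels $s$ and $t$. The children of a rectangle are the products of the children of its sides. Averages are written $\langle f\rangle_R$. We set $f_{st}=\langle f\rangle_R$ on each $R$ of level $(s,t)$. For any family $z_{st}$,
\[
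\Box z:=z_{s+1,t+1}-z_{s+1,t}-z_{s,t+1}+z_{st}.
\]
With the level suppressed, put
\[
f^{00}=f_{st},\quad f^{10}=f_{s+1,t}-f_{st},\quad f^{01}=f_{s,t+1}-f_{st},\quad f^{11}=\Box f,
\]
so that $\Delta_Rf=\one_Rf^{11}$. The strong dyadic maximal operator is $M$.

A \emph{symbol} is a family $\sigma=(\sigma_R)$ of functions with $\sigma_R=\Delta_R\sigma_R$. Its $\BMO$ norm is defined as above, and $P_\Omega\sigma:=\sum_{R\subset\Omega}\sigma_R$. Let $\X(\Omega)$ consist of the finite sums $\chi=\sum_{R\subset\Omega}\Delta_R\chi$ with $\|\chi\|_{\BMO}\le1$. Testing with conjugates of finite sections of $\sigma$ shows that
\begin{equation}\label{e.dual}
\|\sigma\|_{\BMO}=\sup_\Omega\sup_{\chi\in\X(\Omega)}|\Omega|^{-1}|\langle P_\Omega\sigma,\chi\rangle| .
\end{equation}

We use freely the inequalities of Doob and Burkholder in one and two parameters, the Fefferman--Stein inequality for $M$, and the Carleson embedding theorem. We also use the John--Nirenberg inequality and $H^1$--$\BMO$ duality \cite{B,CF}: for $1<p<\infty$ and $\xi_R\ge0$,
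\begin{gather}
\|P_\Omega\sigma\|_p\lesssim_p\|\sigma\|_{\BMO}|\Omega|^{1/p},\label{e.JN}\\
\sum_R|R|\,\|\sigma_R\|_\infty\xi_R\lesssim\|\sigma\|_{\BMO}\int\Bigl(\sum_R\xi_R^2\one_R\Bigr)^{1/2}.\label{e.Fef}
\end{gather}
The one parameter form of \eqref{e.Fef} is used as well.

\section{The Twisted Martingale Formula}\label{s.formula}

Let $L$ be a bounded kernel with compact support. A \emph{process} is a uniformly bounded family $z=(z_{st})$ of functions of $(x,y)$ such that $z_{st}$ is constant on $R\times R'$ whenever $R$ and $R'$ have level $(s,t)$. For almost every $(x,y)$ there is a smallest rectangle containing both $x$ and $y$. If its level is $(s,t)$, put $z_*(x,y)=z_{s+1,t+1}(x,y)$. Define
\[
L[z]:=\iint L\,z_*,\qquad L_R(Z):=\frac1{|R|}\iint_{R\times R}L\,Z .
\]

Suppose that $z_{st}=0$ whenever $s$ or $t$ is sufficiently negative. Then $z_*(x,y)$ is the sum of $\Box z(x,y)$ over the levels of all rectangles containing $x$ and $y$. The number of non-zero terms is locally integrable, so
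\begin{equation}\label{e.tele}
L[z]=\sum_R|R|\,L_R(\Box z).
\end{equation}

A perfect kernel $K$ is constant on $R'\times R''$ if $R',R''$ are children of one rectangle that differ in both sides. These sets partition the space of pairs $(x,y)$, up to a null set. Hence, for bounded functions $f,g,\beta,\beta'$,
\begin{equation}\label{e.swap}
\begin{gathered}
\langle Tf,g\rangle=K[f_{st}(y)g_{st}(x)],\\
\bigl(\beta'(x)K\beta(y)\bigr)[z]=K[\beta_{st}(y)\beta'_{st}(x)z_{st}].
\end{gathered}
\end{equation}
These identities take the place of a twisted Haar expansion.

Let $\V_I$ be the space of functions of $(x_1,y_1)\in I\times I$ that are constant on products of children of $I$. Let $\V_I^0$ be the subspace of functions $h(x_1)+h'(y_1)$, where $h$ and $h'$ have mean zero. Define $\V_J$ and $\V_J^0$ likewise. Denote by $L_R^0$, $L_R^1$, $L_R^2$ the norms of the functional $L_R$ on the spaces
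\[
\V_I\otimes\V_J,\qquad\V_I^0\otimes\V_J,\qquad\V_I\otimes\V_J^0,
\]
each with the supremum norm.

\begin{definition}
The kernel $L$ is \emph{tame with constant $C_0$} if, for all $R$, $I_0$, $J_0$,
\[
L_R^0\le C_0,\qquad\sum_{I\subset I_0}(L^1_{I\times J_0})^2|I|\le C_0^2|I_0|,\qquad\sum_{J\subset J_0}(L^2_{I_0\times J})^2|J|\le C_0^2|J_0|.
\]
\end{definition}

The restriction of $L_R$ to $\V_I^0\otimes\V_J^0$ is described by four symbols. For each of the points $p=x$, $y$, $(y_1,x_2)$, $(x_1,y_2)$, define $\sigma^p(L)$ by
\[
|R|\,L_R\bigl(h(p)\bigr)=\langle\sigma^p_R(L),h\rangle,\qquad h=\Delta_Rh .
\]
We write them as $\sigma^x,\sigma^y,\sigma^{yx},\sigma^{xy}$, and call the first two \emph{pure} and the last two \emph{mixed}. Note that
\begin{equation}\label{e.rows}
\|\sigma_R^p(L)\|_\infty\lesssim\min(L_R^1,L_R^2).
\end{equation}

Let $w$ be a process with values in $\R^k$, and suppose that on each $R\times R$,
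\[
w_{s+1,t}-w_{st}=A+A',\qquad w_{s,t+1}-w_{st}=B+B',\qquad\Box w=C,
\]
where, componentwise, $A\in\V_I^0$, $A'\in\V_I$, $B\in\V_J^0$, $B'\in\V_J$ and $C\in\V_I^0\otimes\V_J^0$. Given $\Omega$, define a function on $\Omega$ by
\begin{multline*}
\NN:=\sup_{s,t}|w|+\Bigl(\sum_s\sup_t|A|^2\Bigr)^{1/2}+\Bigl(\sum_t\sup_s|B|^2\Bigr)^{1/2}+\Bigl(\sum_{s,t}|C|^2\Bigr)^{1/2}\\
+\sum_s\sup_t|A'|+\sum_t\sup_s|B'| .
\end{multline*}
Here $|\cdot|$ is the supremum norm on $R\times R$, where $R$ is the rectangle of level $(s,t)$ containing the given point; it is replaced by zero if $R\not\subset\Omega$. We call $w$ \emph{admissible on $\Omega$} if $\|\NN\|_p\lesssim_p|\Omega|^{1/p}$ for all finite $p\ge1$.

The basic example is $f_{st}$, evaluated at one of the four points above, with $A'=B'=0$. It is admissible if $\|f\one_\Omega\|_p\lesssim_p|\Omega|^{1/p}$ for all finite $p$. Indeed, we may replace $f$ by $f\one_\Omega$, dominate each difference by $M$ applied to a martingale difference of $f$, and use the Fefferman--Stein and Burkholder inequalities. This covers bounded functions and, by \eqref{e.JN}, the elements of $\X(\Omega)$. Complex processes are regarded as pairs of real ones.

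\begin{theorem}\label{t.ito}
Let $L$ be tame with constant $C_0$, and let $w$ be admissible on $\Omega$. Let $\Phi:\R^k\to\mathbb C$ be smooth, with derivatives of order at most four bounded by a multiple of $(1+|w|)^3$. Suppose that $z=\Phi(w)$ vanishes when $s$ or $t$ is sufficiently negative, and that $\Box z=0$ on $R\times R$ unless $R\subset\Omega$. Put
\[
z_R^\sharp:=\Phi'(w_{st})C+\Phi''(w_{st})(A,B),
\]
and split it into the four parts $z_R^p=\Delta_Rz_R^p$, each a function of one of the points $p$. Then
\begin{equation}\label{e.ito}
L[z]=\sum_p\sum_{R\subset\Omega}\langle\sigma_R^p(L),z_R^p\rangle+O(C_0|\Omega|),
\end{equation}
and the term with index $p$ is $O(\|\sigma^p(L)\|_{\BMO}|\Omega|)$. If $w$ depends on $x$ alone, then tameness is needed only for the restrictions of $L_R$ to functions of $x$.
\end{theorem}

\begin{proof}
Write $\bar A=A+A'$, $\bar B=B+B'$, and
\[
\Psi(\lambda,\mu)=\Phi(w_{st}+\lambda\bar A+\mu\bar B+\lambda\mu C).
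\]
Then $\Box z=\Psi(1,1)-\Psi(1,0)-\Psi(0,1)+\Psi(0,0)$. Taylor's formula in each variable gives
\begin{multline*}
\Box z=\Psi_{\lambda\mu}(0,0)+\int_0^1(1-\lambda)\Psi_{\lambda\lambda\mu}(\lambda,0)\,d\lambda+\int_0^1(1-\mu)\Psi_{\lambda\mu\mu}(0,\mu)\,d\mu\\
+\int_0^1\!\!\int_0^1(1-\lambda)(1-\mu)\Psi_{\lambda\lambda\mu\mu}\,d\lambda\,d\mu .
\end{multline*}
The first term is $\Phi'(w_{st})C+\Phi''(w_{st})(\bar A,\bar B)$. In the second,
\[
\Psi_{\lambda\lambda\mu}(\lambda,0)=\Phi'''(w_{st}+\lambda\bar A)(\bar A,\bar A,\bar B+\lambda C)+2\Phi''(w_{st}+\lambda\bar A)(\bar A,C).
\]
This is linear in $(\bar B,C)$, with coefficients in $\V_I$. The third term is symmetric to it.

Now separate $A$ from $A'$, and $B$ from $B'$, wherever they occur linearly. We obtain $\Box z=z^\sharp+Z^0+Z^1+Z^2$, with $Z^1\in\V_I^0\otimes\V_J$ and $Z^2\in\V_I\otimes\V_J^0$. Up to a factor $(1+\NN)^5$, evaluated at any point of $R$,
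\begin{align*}
|Z^0|&\lesssim(|\bar A|^2+|A'|)(|\bar B|^2+|B'|)+|C|^2,\\
|Z^1|&\lesssim(|\bar B|^2+|B'|)|A|+|\bar B||C|,\\
|Z^2|&\lesssim(|\bar A|^2+|A'|)|B|+|\bar A||C| .
\end{align*}
Consequently, pointwise on $\Omega$,
\[
\sum_{s,t}|Z^0|+\sum_t\Bigl(\sum_s|Z^1|^2\Bigr)^{1/2}+\sum_s\Bigl(\sum_t|Z^2|^2\Bigr)^{1/2}\lesssim(1+\NN)^9 .
\]
Insert the decomposition into \eqref{e.tele}. For $Z^0$ use $L_R^0\le C_0$. For $Z^1$ use the one parameter form of \eqref{e.Fef} for each fixed $J$, and for $Z^2$ use it for each fixed $I$. The total is at most a multiple of $C_0\int_\Omega(1+\NN)^9\lesssim C_0|\Omega|$. This proves \eqref{e.ito}.

Finally, $(\sum_{s,t}|z^p|^2)^{1/2}\lesssim(1+\NN)^5$, so the bound for each main term follows from the Cauchy--Schwarz inequality. If $w$ depends on $x$ alone, so do all the functions to which $L_R$ was applied.
\end{proof}

\section{The Mixed Paraproduct Inequality}\label{s.mixed}

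This section involves neither $T$ nor the functions $b_j$. For a sequence $a$, let $\|a\|_v$ be its supremum norm plus its $3$-variation. For families of functions $U_{st}$ and $V_{st}$, set
\[
U^*=\Bigl(\sum_s\sup_t|U_{st}|^2\Bigr)^{1/2},\qquad U^\natural=\Bigl(\sum_s\|(U_{st})_t\|_v^2\Bigr)^{1/2},
\]
and define $V^*$ and $V^\natural$ with the roles of $s$ and $t$ exchanged.

\begin{theorem}\label{t.mixed}
Let $\BB\ge1$ and $\tau\ge0$. Let $\sigma$ be a symbol with $\|\sigma\|_{\BMO}\lesssim\BB$ such that, for all $R_0=I_0\times J_0$ and all $f,g$,
\begin{gather}
\sum_{I\subset I_0}\|\sigma_{I\times J_0}\|_\infty^2|I|\lesssim|I_0|,\qquad\sum_{J\subset J_0}\|\sigma_{I_0\times J}\|_\infty^2|J|\lesssim|J_0|,\label{e.rc}\\
|\langle P_{R_0}\sigma,f\otimes g\rangle|\le\tau|R_0|\,\langle|f|^{3/2}\rangle_{I_0}^{2/3}\langle|g|^{3/2}\rangle_{J_0}^{2/3}.\label{e.tensor}
\end{gather}
Suppose that $\int_\Omega\bigl((U^*)^6+(V^*)^6+U^\natural+V^\natural\bigr)\lesssim|\Omega|$. Let $\sigma_{st}$ be the sum of the $\sigma_R$ with $R\subset\Omega$ of level $(s,t)$. Then, for every $\theta>0$,
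\[
\Bigl|\int\sum_{s,t}\sigma_{st}U_{st}V_{st}\Bigr|\le\Bigl(\theta\BB+C_\theta\bigl(\tau^{1/4}\BB^{3/4}+\BB^{1/2}\bigr)\Bigr)|\Omega| .
\]
\end{theorem}

At each point we regard $(\sigma_{st})$ as a matrix, and write $\|\sigma\|_{\Sc_p}$ for its Schatten norm. Thus $\|\sigma\|_{\Sc_2}$ is the square function of $P_\Omega\sigma$. The point is that the $\Sc_4$ norm is smaller.

\begin{lemma}\label{l.S4}
We have $\int\|\sigma\|_{\Sc_4}^4\lesssim(\tau\BB^3+\BB^2)|\Omega|$.
\end{lemma}

\begin{proof}
Expand
\[
\|\sigma\|_{\Sc_4}^4=\sum_{s,s',t,t'}\sigma_{st}\overline{\sigma_{s't}}\sigma_{s't'}\overline{\sigma_{st'}} .
\]
The terms with $s=s'$ contribute at most $\sum_s(\sum_t|\sigma_{st}|^2)^2$ in absolute value. By \eqref{e.rc},
\[
\int\sum_s\Bigl(\sum_t|\sigma_{st}|^2\Bigr)^2\le2\sum_{s,t}\int|\sigma_{st}|^2\sum_{t'\ge t}|\sigma_{st'}|^2\lesssim\sum_{s,t}\int|\sigma_{st}|^2\lesssim\BB^2|\Omega| .
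\]
The terms with $t=t'$ are treated in the same way. The remaining terms add up to four times the real part of the sum over $s<s'$ and $t<t'$.

Put $c_t=\sum_s\sigma_{st}$ and $r_s=\sum_t\sigma_{st}$. Fix $R\subset\Omega$ of level $(s,t)$, and a child $R'$ of $R$. On $R'$, the function $\sigma_{st}$ is constant, $f=\sum_{s'>s}\sigma_{s't}=c_t-\langle c_t\rangle_{R'}$ depends on $x_1$ alone, and $g=\sum_{t'>t}\sigma_{st'}=r_s-\langle r_s\rangle_{R'}$ depends on $x_2$ alone. All subrectangles of $R'$ lie in $\Omega$. By orthogonality,
\[
\int_{R'}\sum_{s'>s,\;t'>t}\sigma_{s't'}\overline{\sigma_{s't}}\,\overline{\sigma_{st'}}=\langle P_{R'}\sigma,\bar f\otimes\bar g\rangle .
\]
Apply \eqref{e.tensor}, and write $\widetilde Mh=(M|h|^{3/2})^{2/3}$. The integral of the sum over $s<s'$, $t<t'$ is then bounded by a multiple of
\begin{multline*}
\tau\int\sum_{s,t}|\sigma_{st}|\,\widetilde Mc_t\,\widetilde Mr_s\\
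\le\tau\int\|\sigma\|_{\Sc_2}\Bigl(\sum_t(\widetilde Mc_t)^2\Bigr)^{1/2}\Bigl(\sum_s(\widetilde Mr_s)^2\Bigr)^{1/2}\lesssim\tau\|P_\Omega\sigma\|_3^3 .
\end{multline*}
The last step uses the H\"older, Fefferman--Stein and Burkholder inequalities. Now \eqref{e.JN} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.mixed}]
Let $m=\sum_{s,t}\sigma_{st}U_{st}V_{st}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e.crude}
|m|\le\|\sigma\|_{\Sc_2}U^*V^* .
\end{equation}
We claim that, for $0<\eta<1$, we also have the pointwise bound
\begin{equation}\label{e.fine}
|m|\lesssim\bigl(\eta\|\sigma\|_{\Sc_2}+\eta^{-6}\|\sigma\|_{\Sc_4}\bigr)U^\natural V^\natural .
\end{equation}

A sequence with $\|a\|_v\le1$ is uniformly within $\eta$ of a sum of $O(\eta^{-3})$ sequences $c\one_{t\ge t_0}$, with $|c|\le2$ and $-\infty\le t_0<\infty$. To see this, start a new step whenever the sequence has moved by more than $\eta$. Apply this to each row of $U$ and each column of $V$. By \eqref{e.crude}, the errors give the first term in \eqref{e.fine}. What remains consists of $O(\eta^{-6})$ sums of the form
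\[
\sum_{s,t}\sigma_{st}\one_{t\ge t(s)}\one_{s\ge s(t)}\,u_sv_t,\qquad\|u\|_{\ell^2}\le2U^\natural,\quad\|v\|_{\ell^2}\le2V^\natural .
\]
It suffices to consider finite matrices. After a permutation of the rows, multiplication by $\one_{t\ge t(s)}$ is a block triangular truncation. The same is true of $\one_{s\ge s(t)}$ after a permutation of the columns. Such truncations are uniformly bounded on $\Sc_4$ \cite{GK}, and the $\Sc_4$ norm dominates the operator norm. This proves \eqref{e.fine}.

The subset of $\Omega$ on which $U^\natural+V^\natural>\lambda$ has measure $O(\lambda^{-1}|\Omega|)$. There we use \eqref{e.crude} and H\"older's inequality with exponents $2,6,6,6$. Elsewhere we use \eqref{e.fine} and Lemma~\ref{l.S4}. The result is
\[
|\Omega|^{-1}\int|m|\lesssim\lambda^{-1/2}\BB+\lambda^2\eta\BB+\lambda^2\eta^{-6}(\tau\BB^3+\BB^2)^{1/4}.
\]
Choose $\lambda$ large, and then $\eta$ small.
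\end{proof}

\section{The Twisted Kernel}

In this section and the next, $T$ is perfect. Dividing by $1+\Tl$, we may assume that $\Tl\le1$. Implied constants may depend on $\mathbf A$ and the dimensions. Put
\[
\BB:=1+\max_j\|T_j\|_{L^\infty\to\BMO},
\]
which is finite because $K$ is bounded and has compact support. Our aim is to show that $\BB\lesssim1$. The hypotheses are symmetric in the four pairs $(T_j,b_j)$, so each statement about $T$ also holds for the other three operators.

If $g$ is supported on $R$ and has mean zero in each variable separately, then perfectness gives
\begin{equation}\label{e.local}
\langle T(f\one_R),g\rangle=\langle Tf,g\rangle .
\end{equation}

\begin{lemma}\label{l.test}
For every rectangle $R$,
\[
\|\one_RT(b_1\one_R)\|_2\lesssim|R|^{1/2},\qquad\|\one_RT\one_R\|_2\lesssim\BB|R|^{1/2}.
\]
\end{lemma}

\begin{proof}
Decompose $g\in L^2(R)$ orthogonally into a function of $x_1$, a function of $x_2$, and a function with mean zero in each variable. Use \eqref{e.H2} for the first two, and \eqref{e.local} and \eqref{e.H1} for the third. This gives the first inequality.

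For the second, let $I'$ and $J'$ be siblings of $I$ and $J$, and let $\langle g\rangle_I$, $\langle g\rangle_J$ be the partial averages of $g$. The function
\[
g-\one_{I'}\otimes\langle g\rangle_I-\langle g\rangle_J\otimes\one_{J'}+\langle g\rangle_R\one_{I'\times J'}
\]
is supported on the parent of $R$ and has mean zero in each variable. So its pairing with $T\one_R$ is $O(\BB|R|^{1/2}\|g\|_2)$. The three added terms are controlled by \eqref{e.size}.
\end{proof}

\begin{lemma}\label{l.tame}
Let $\|\beta\|_\infty,\|\beta'\|_\infty\lesssim1$ and $C_0\ge1$, and put $L=\beta'(x)K(x,y)\beta(y)$. If $\|\one_RT(\beta\one_R)\|_2\le C_0|R|^{1/2}$ for all $R$, then $L$ is tame on functions of $x$, with constant $O(C_0)$. If the same bound also holds for $T^*(\beta'\one_R)$, then $L$ is tame with constant $O(C_0)$.
\end{lemma}

\begin{proof}
Let $R',R''$ be children of $R$. The number $\langle T(\beta\one_{R'}),\beta'\one_{R''}\rangle$ is $O(C_0|R|)$. This follows from the hypothesis if $R'=R''$. Otherwise it follows from \eqref{e.size}, after averaging $\beta$ and $\beta'$ in a variable in which $R'$ and $R''$ differ. Thus $L_R^0\lesssim C_0$.

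Next fix $I_0$ and $J_0$, and two children $J',J''$ of $J_0$, possibly equal. We test $L_{I\times J_0}$ on the functions $h_I(x_1)\one_{J''}(x_2)\one_{J'}(y_2)$, where $I\subset I_0$ and $h_I$ is a Haar function on $I$ bounded by one. Let $H$ be $L^2$ of the normalized measure on $J''$, with bilinear pairing $(\cdot,\cdot)$. Regard $\beta'$ and
\[
W_I:=\one_{I\times J''}T(\beta\one_{I\times J'})
\]
as $H$-valued functions of $x_1$. Then $\langle\|W_I\|_H^2\rangle_I\lesssim C_0^2$, by the hypothesis if $J'=J''$ and by \eqref{e.size} otherwise. Put $W=W_{I_0}$. Since $T$ is perfect, $W_I-W$ is constant on $I$. The coefficient under consideration is therefore a fixed multiple of
\[
\bigl\langle h_I\,(W_I,\beta')\bigr\rangle_I=\bigl\langle h_I\,(W,\beta')\bigr\rangle_I+\bigl(\langle W_I\rangle_I-\langle W\rangle_I,\langle h_I\beta'\rangle_I\bigr).
\]

Square, multiply by $|I|$, and sum over $I\subset I_0$. The first term gives $O(C_0^2|I_0|)$ by Bessel's inequality. The numbers $|I|\,\|\langle h_I\beta'\rangle_I\|_H^2$ form a Carleson sequence, because $\beta'$ is bounded. So the second term obeys the same bound, by the estimate $\|\langle W_I\rangle_I\|_H\lesssim C_0$ and the Carleson embedding theorem.

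The case of a Haar function of $x_2$ is identical, and this proves the first assertion. Haar functions of $y_1$ or $y_2$ are treated by the same argument applied to $T^*$.
\end{proof}

By the two Lemmas, $K$ is tame with constant $O(\BB)$. By \eqref{e.local}, its four symbols are the martingale differences of the functions $T_j1$, so
\begin{equation}\label{e.Ksym}
\|\sigma^p(K)\|_{\BMO}\le\BB .
\end{equation}
The twisted kernel
\[
S(x,y):=b_2(x)K(x,y)b_1(y)
\]
satisfies better bounds, except for its mixed symbols.

\begin{lemma}\label{l.S}
The kernel $S$ is tame with constant $O(1)$. Its pure symbols have $\BMO$ norm $O(1)$, and its mixed symbols have $\BMO$ norm $O(\BB)$.
\end{lemma}

\begin{proof}
Tameness follows from Lemmas~\ref{l.test} and~\ref{l.tame}. Let $\chi\in\X(\Omega)$. Observe that $\chi_{st}$ vanishes when $s$ or $t$ is sufficiently negative. Also, if $R\not\subset\Omega$ has level $(s,t)$, then $\chi_{s+i,t+j}=0$ on $R$ for $i,j\in\{0,1\}$. So Theorem~\ref{t.ito} applies to the products below.

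Put $S^\circ=K(x,y)b_1(y)$. By \eqref{e.tele} and \eqref{e.swap},
\[
\langle P_\Omega\sigma^x(S),\chi\rangle=S[\chi_{st}(x)]=S^\circ[(b_2)_{st}(x)\chi_{st}(x)].
\]
The last process depends on $x$ alone. The kernel $S^\circ$ is tame on functions of $x$ with constant $O(1)$, and $\sigma^x_R(S^\circ)=\Delta_R(Tb_1)$ by \eqref{e.local}. Theorem~\ref{t.ito} and \eqref{e.H1} give the bound $O(|\Omega|)$. Similarly,
\[
\langle P_\Omega\sigma^{yx}(S),\chi\rangle=S[\chi_{st}(y_1,x_2)]=K[(b_1)_{st}(y)(b_2)_{st}(x)\chi_{st}(y_1,x_2)].
\]
This is $O(\BB|\Omega|)$ by Theorem~\ref{t.ito} and \eqref{e.Ksym}. Now use \eqref{e.dual}. The other two symbols follow on passing to $T^*$.
\end{proof}

\section{The Mixed Terms}

Fix a smooth function $\iota$ on $\mathbb C$, bounded with all its derivatives, such that $\iota(\zeta)=1/\zeta$ for $|\zeta|\ge(2\mathbf A)^{-1}$. Then $1/b_j^{00}=\iota(b_j^{00})$, and division by $b_j^{00}$ is allowed in Theorem~\ref{t.ito}. Define two symbols by
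\[
D_R:=\frac{\sigma^{yx}_R(S)}{\langle b_1\rangle_R\langle b_2\rangle_R},\qquad D'_R:=\frac{\sigma^{xy}_R(S)}{\langle b_1\rangle_R\langle b_2\rangle_R}.
\]
Thus $D'$ is the symbol $D$ formed from $T^*$. By Lemma~\ref{l.S} and \eqref{e.rows}, both have $\BMO$ norm $O(\BB)$ and satisfy \eqref{e.rc}. The next Lemma is where the partial adjoints are used.

\begin{lemma}\label{l.tensor}
For every $\kappa>0$, the symbols $D$ and $D'$ satisfy \eqref{e.tensor} with $\tau=\kappa\BB+C_\kappa$.
\end{lemma}

\begin{proof}
It suffices to treat $D$. Fix $R_0=I_0\times J_0$, of level $(s_0,t_0)$, and $0<\varepsilon<1$. We first show that
\begin{equation}\label{e.bdd}
|\langle P_{R_0}D,f\otimes g\rangle|\lesssim(\varepsilon\BB+C_\varepsilon)|R_0|,\qquad\|f\|_\infty,\|g\|_\infty\le1 .
\end{equation}

Let $m_s$, $s\ge s_0$, be the martingale differences of $f$ on $I_0$. We construct a small process with these differences, up to a term of bounded variation. Set $u_s=0$ for $s\le s_0$ and outside $I_0$, and then
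\[
u_{s+1}=(u_s+m_s)\one_{\{|u_s+m_s|\le\varepsilon\}},\qquad\rho_s=u_{s+1}-u_s-m_s .
\]
Thus $|u_s|\le\varepsilon$. The non-zero $\rho_s$ exceed $\varepsilon$ in modulus. Up to sign, they are the increments of the martingale of $f$ between successive stopping times. Burkholder's inequality gives
\[
\Bigl\|\sum_s|\rho_s|\Bigr\|_p\le\varepsilon^{-1}\Bigl\|\sum_s|\rho_s|^2\Bigr\|_p\lesssim_p\varepsilon^{-1}|I_0|^{1/p}.
\]
The supremum of $|\rho_s|$ on a cube of level $s$ is comparable to its average there. By the dual form of Doob's inequality, $u$ is admissible on $R_0$, with $A=m_s$ and $A'=\rho_s$, and with constants depending on $\varepsilon$. Construct $v_t$ in the same way from the differences $n_t$ of $g$.

Consider $\Lambda:=K[u_s(y_1)v_t(x_2)]$, and compute it in two ways. First, by \eqref{e.swap},
\[
\Lambda=S\Bigl[\frac{u_s(y_1)v_t(x_2)}{b_1^{00}(y)b_2^{00}(x)}\Bigr].
\]
Apply Theorem~\ref{t.ito} with $\Omega=R_0$. By Lemma~\ref{l.S}, the error and the pure terms are $O(C_\varepsilon|R_0|)$. The mixed parts of $z^\sharp$ are
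\begin{align*}
z^{yx}&=\frac1{b_1^{00}b_2^{00}}\Bigl(m_s-u_s\frac{b_1^{10}}{b_1^{00}}\Bigr)\Bigl(n_t-v_t\frac{b_2^{01}}{b_2^{00}}\Bigr),\\
z^{xy}&=\frac{u_sv_t\,b_2^{10}b_1^{01}}{(b_1^{00}b_2^{00})^2}.
\end{align*}
The product $m_sn_t$ contributes $\langle P_{R_0}D,f\otimes g\rangle$. Every other term contains a factor $u_s$ or $v_t$, so its square function has $L^2(R_0)$ norm $O(\varepsilon|R_0|^{1/2})$. Hence
\[
\Lambda=\langle P_{R_0}D,f\otimes g\rangle+O\bigl((\varepsilon\BB+C_\varepsilon)|R_0|\bigr).
\]

Second, exchange $x_1$ and $y_1$. Let $\widetilde S$ be the twisted kernel formed from $T_3$, $b_3$ and $b_4$. Then
\[
\Lambda=\widetilde S\Bigl[\frac{u_s(x_1)v_t(x_2)}{b_3^{00}(y)b_4^{00}(x)}\Bigr].
\]
Lemma~\ref{l.S} applies to $\widetilde S$, so the error and the pure terms are again $O(C_\varepsilon|R_0|)$. This time the product $m_sn_t$ is part of a pure term. In $z^{yx}$ the difference in the first variable falls on $b_3$, which leaves a factor $u_s$. In $z^{xy}$ the difference in the second variable falls on $b_3$, which leaves a factor $v_t$. Therefore $|\Lambda|\lesssim(\varepsilon\BB+C_\varepsilon)|R_0|$, and \eqref{e.bdd} follows.

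Now let $\langle|f|^{3/2}\rangle_{I_0}=\langle|g|^{3/2}\rangle_{J_0}=1$, and split $f$ and $g$ at height $\lambda$. The large parts have normalized $L^{4/3}$ norm at most $\lambda^{-1/8}$, and $\|P_{R_0}D\|_4\lesssim\BB|R_0|^{1/4}$ by \eqref{e.JN}. So
\[
|R_0|^{-1}|\langle P_{R_0}D,f\otimes g\rangle|\lesssim\lambda^{-1/8}\BB+\lambda^2(\varepsilon\BB+C_\varepsilon).
\]
Choose $\lambda$ large, and then $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main} for perfect operators]
Let $\|F\|_\infty\le1$ and $\chi\in\X(\Omega)$. Put $\varphi=F^{00}\iota(b_1^{00})$ and $\psi=\chi^{00}\iota(b_2^{00})$. By \eqref{e.swap},
\[
\langle TF,\chi\rangle=S[\varphi(y)\psi(x)].
\]
By Theorem~\ref{t.ito} and Lemma~\ref{l.S}, this equals
\begin{multline}\label{e.rep}
O(|\Omega|)+\sum_{R\subset\Omega}\int D_R\,(F^{10}-\varphi b_1^{10})(\chi^{01}-\psi b_2^{01})\\
+\sum_{R\subset\Omega}\int D'_R\,(\chi^{10}-\psi b_2^{10})(F^{01}-\varphi b_1^{01}).
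\end{multline}
Only rectangles inside $\Omega$ occur, so we may multiply $F$, $b_1$ and $b_2$ by $\one_\Omega$. Then these functions and $\chi$ have $L^p$ norm $O_p(|\Omega|^{1/p})$ for every finite $p$.

We verify the hypothesis of Theorem~\ref{t.mixed} for $U=F^{10}-\varphi b_1^{10}$; the other three factors are handled in the same way. The bound for $U^*$ follows from the Fefferman--Stein and Burkholder inequalities.

For $U^\natural$, let $\mathsf vh$ be the $\|\cdot\|_v$ norm of the martingale of $h$ in the second variable. L\'epingle's inequality \cite{L} states that $\|\mathsf vh\|_p\lesssim_p\|h\|_p$ for $1<p<\infty$. Let $d_s$ denote the martingale differences in the first variable. The norm $\|\cdot\|_v$ is submultiplicative up to a constant, $\iota$ is bounded and Lipschitz, and $\|(h_{st})_t\|_v\le M\mathsf vh$ for every $s$. Hence
\[
U^\natural\lesssim(1+M\mathsf vF+M\mathsf vb_1)^2\Bigl(\sum_s(\mathsf vd_sF)^2+(\mathsf vd_sb_1)^2\Bigr)^{1/2}.
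\]
Both factors have $L^2(\Omega)$ norm $O(|\Omega|^{1/2})$, so $\int_\Omega U^\natural\lesssim|\Omega|$.

Apply Theorem~\ref{t.mixed} and Lemma~\ref{l.tensor} to both sums in \eqref{e.rep}. Take the supremum over $F$, $\chi$, $\Omega$ and the four operators. By \eqref{e.dual},
\[
\BB\lesssim1+\theta\BB+C_\theta\bigl((\kappa\BB+C_\kappa)^{1/4}\BB^{3/4}+\BB^{1/2}\bigr).
\]
Choose $\theta$ small, and then $\kappa$ small. Since $\BB$ is finite, we conclude that $\BB\lesssim1$.

We now know that $K$ is tame with constant $O(1)$, and that its four symbols have $\BMO$ norm $O(1)$. It remains to recall why this bounds $T$. Let $f\in L^2\cap L^\infty$, and let $g$ be a finite sum of double martingale differences. Expand $\langle Tf,g\rangle$ by \eqref{e.swap} and \eqref{e.tele}. There are nine terms $f^\mu(y)g^\nu(x)$, with at least one difference in each variable.

The term $f^{11}g^{11}$ is controlled by the bound on $K_R^0$. Four terms have two differences in one variable and a single difference in the other. By tameness, they are controlled by integrals such as
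\[
\int\Bigl(\sum_s\sup_t|f^{10}|^2\Bigr)^{1/2}\Bigl(\sum_{s,t}|g^{11}|^2\Bigr)^{1/2},
\]
where $|\cdot|$ is again the supremum on the rectangle. The last four terms have a single difference in each variable, and by \eqref{e.Fef} they are controlled by $\int(\sum_{s,t}|f^\mu|^2|g^\nu|^2)^{1/2}$. All of these are $O(\|f\|_2\|g\|_2)$. The same applies to each $T_j$, so $\mathbf T\lesssim1$.
\end{proof}

\section{Standard Kernels}\label{s.standard}

Now let $T$ satisfy \eqref{e.cz}, again with $\Tl\le1$. We subtract a harmless operator and are left with a perfect one. For a cube $I$ in $\R^n$ and $m\in\mathbb Z^n$, let $I+m$ be the translate of $I$ by $m$ times its side length, and put $\ell_m=\log(2+|m|)$. The following estimate goes back to Figiel \cite{F}.

\begin{lemma}\label{l.shift}
We have
\[
\sum_I|I|\,|\langle f\rangle_{I+m}-\langle f\rangle_I|^2\lesssim\ell_m^2\|f\|_2^2 .
\]
The operator $M_mf=\sup_I\one_I\langle|f|\rangle_{I+m}$ has norm $O(\ell_m)$ on $L^2$.
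\end{lemma}

\begin{proof}
Let $d_r$ be the martingale difference of $f$ at level $r$, and let $I$ have level $s$. Then $\langle d_r\rangle_{I+m}=\langle d_r\rangle_I$, unless $r<s$ and the two cubes lie in different cubes of level $r+1$. Within a given cube of level $r+1$, the proportion of cubes of level $s$ that are moved out of it by $m$ or $-m$ is $O(\min\{1,|m|2^{r-s}\})$. So the sum for $d_r$ over the cubes of level $s$ is $O(\min\{1,|m|2^{r-s}\}\|d_r\|_2^2)$. The triangle inequality and Young's inequality give the first claim.

For the second claim, $M_mf$ is at most the dyadic maximal function of $f$ plus the square function just estimated, applied to $|f|$.
\end{proof}

Choose a rectangle $R_0=I_0\times J_0$ such that $R_0\times R_0$ contains the support of $K$. Let $T^N$ be obtained by averaging $K$ over cubes of level $N$ in all four variables. Its kernel converges uniformly to $K$. So, for large $N$, the operator $T^N$ satisfies \eqref{e.H1} and \eqref{e.H2} with constant $O(1)$. It suffices to bound $T^N$ and its partial adjoint uniformly in large $N$.

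Consider first a bilinear form $k$ in one parameter, with kernel supported on $I_0\times I_0$ and constant on products of cubes of level $N$. Let $\Delta_I$ be the martingale difference on $I$. Telescoping over the levels gives $k=\mathcal Pk+\mathcal Nk$, where
\begin{align*}
\mathcal Pk(f,g)&=\langle f\rangle_{I_0}\langle g\rangle_{I_0}k(1,1)\\
&\quad+\sum_I\bigl[k(\Delta_If,\Delta_Ig)+\langle f\rangle_Ik(1,\Delta_Ig)+\langle g\rangle_Ik(\Delta_If,1)\bigr],\\
\mathcal Nk(f,g)&=\sum_{m\ne0}\sum_{I'=I+m}\bigl[k(\Delta_{I'}f,\Delta_Ig)+(\langle f\rangle_{I'}-\langle f\rangle_I)k(\one_{I'},\Delta_Ig)\\
&\qquad\qquad\qquad\qquad+(\langle g\rangle_I-\langle g\rangle_{I'})k(\Delta_{I'}f,\one_I)\bigr].
\end{align*}
All cubes here lie in $I_0$ and have level less than $N$. The kernel of $\mathcal Pk$ is constant on products of disjoint dyadic cubes. Both operations commute with transposition.

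The part of $\mathcal Nk$ with a given $m$ is a sum of boundedly many forms
\begin{equation}\label{e.piece}
\sum_Ic_I\langle f,p_I\rangle\langle g,q_I\rangle .
\end{equation}
The functions $p_I$ and $q_I$ are supported on $I\cup(I+m)$, and are constant on the children of these two cubes. By Lemma~\ref{l.shift}, both families satisfy Bessel's inequality with norm $O(\ell_m)$. The coefficient $c_I$ is the value of $k$ on two $L^2$-normalized step functions, supported on $I$ and on $I+m$, one of which has mean zero. If $k$ comes from a standard kernel in $\R^n$, then $|c_I|\lesssim|m|^{-n-\alpha}$, so $\mathcal Nk$ is bounded on $L^2$.

Apply these operations to $T^N$ in each variable:
\[
T^N=T^\flat+E,\qquad T^\flat=\mathcal P_1\mathcal P_2T^N,\qquad E=(\mathcal N_1\mathcal P_2+\mathcal P_1\mathcal N_2+\mathcal N_1\mathcal N_2)T^N .
\]

\begin{lemma}\label{l.E}
The operator $E$ and its three adjoints have norm $O(1)$ on $L^2$, and from $L^\infty$ to $\BMO$.
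\end{lemma}

\begin{proof}
By symmetry it suffices to treat $E$. When $\mathcal N_1$ is applied, the coefficients $c_I$ in \eqref{e.piece} are operators in the second variable. By \eqref{e.cz}, they are discretizations of operators with $CZ$ norm $O(|m|^{-n_1-\alpha})$. Hence $\mathcal P_2c_I=c_I-\mathcal N_2c_I$ has norm $O(|m|^{-n_1-\alpha})$ on $L^2$. The coefficients of $\mathcal N_2c_I$ with shift $m'$ are $O(|m|^{-n_1-\alpha}|m'|^{-n_2-\alpha})$. The same holds with the variables exchanged.

Thus $E=\sum_{m,m'}E^{m,m'}$, where a zero index stands for $\mathcal P$, and
\[
\|E^{m,m'}\|_{L^2\to L^2}\lesssim\frac{\ell_m^2\,\ell_{m'}^2}{(1+|m|)^{n_1+\alpha}(1+|m'|)^{n_2+\alpha}} .
\]
This is summable, and gives the bound on $L^2$.

Let $\chi\in\X(\Omega)$. A Haar function that is not orthogonal to $q_I$ belongs to a cube containing $I$ or $I+m$. Moreover, the transpose of a form $\mathcal Pk$ maps a Haar function on a cube to a function supported on that cube. It follows that $(E^{m,m'})^*\chi$ is supported in the union of the rectangles
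\[
(I+im)\times(J+jm'),\qquad I\times J\subset\Omega,\quad i,j\in\{0,\pm1\}.
\]
On each of these, a composition of two shifted maximal operators, applied to $\one_\Omega$, is at least one. By Lemma~\ref{l.shift}, the union has measure $O(\ell_m^2\ell_{m'}^2|\Omega|)$. Since $\|\chi\|_2\le|\Omega|^{1/2}$,
\[
|\langle E^{m,m'}F,\chi\rangle|\lesssim\ell_m\ell_{m'}\|E^{m,m'}\|_{L^2\to L^2}\|F\|_\infty|\Omega| .
\]
Sum over $m$ and $m'$, and use \eqref{e.dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main} for standard kernels]
The kernel of $T^\flat$ is bounded, has compact support, and has the constancy properties of a perfect kernel. We check \eqref{e.size}, up to a constant, for $T^\flat=T^N-E$.

For $E$ it follows from the bound on $L^2$. For $T^N$ and cubes of level at most $N$, it follows from \eqref{e.cz}, since $\int_I\int_{I'}|u-v|^{-n_1}\,du\,dv\lesssim|I|$. For smaller cubes, the left side of \eqref{e.size} is at most $\|K\|_\infty|J_0||I|^2\|f\|_2\|g\|_2$, which suffices when $N$ is large. The second variable is treated in the same way.

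By Lemma~\ref{l.E}, the operator $T^\flat$ satisfies \eqref{e.H1} and \eqref{e.H2} with constant $O(1)$. The perfect case of the Theorem bounds $T^\flat$ and its adjoints, and Lemma~\ref{l.E} then bounds $T^N$ and its adjoints. Let $N\to\infty$.
\end{proof}

\end{document}
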